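\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Asymptotic analysis of inventory control with a long lead time
and dependent demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inventory control with a long lead time $L$, stationary demand and a
general stationary filtration. For convex systems the optimal cost converges to
that of the best policy whose orders use only the remote past. If the remote
past is trivial, constant orders are therefore asymptotically optimal. In the
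lost-sales model with fixed costs or integer orders, a deterministic schedule
takes their place. This answers a question of Xin and Goldberg for stationary
demand. For demand driven by a Gaussian process with power-law memory we find the
exact asymptotics of the optimality gap, which has order $L^{2H-2}$ when the
Hurst index is $H>1/2$.
\end{abstract}

\section{Introduction}
Fix a complete probability space $(\Omega,\F,\PP)$ and an invertible, ergodic,
measure-preserving map $\theta$ on it. For a random variable $Z$, write
$Z_t:=Z\circ\theta^t$. Information is described by an increasing family
$\F_t=\theta^{-t}\F_0$, $t\in\mathbb Z$, of $\sigma$-algebras containing the null
sets. Its \emph{remote past} is $\F_{-\infty}:=\bigcap_t\F_t$. The demand in
period $t$ is $D_t$, where $D$ is $\F_0$-measurable and integrable with mean
$\mu>0$. Our basic model is the lost-sales problem
\begin{equation}\label{eq:model}
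  \min_{q(\cdot)}\ \limsup_{T\to\infty}\frac1T\sum_{t=1}^T
  \E\big[hI(t)+p\,e(t)\big],
\end{equation}
where $h,p>0$, and the stock $I$ and the lost sales $e$ obey
\begin{equation}\label{eq:state}
  \begin{cases}
    I(t)=(I(t-1)+q(t)-D_t)^+, & t\geqslant1,\\
    e(t)=(I(t-1)+q(t)-D_t)^-, & t\geqslant1,\\
    I(0)=0.
  \end{cases}
\end{equation}
The order $q(t)\geqslant0$ that arrives in period $t$ must be
$\F_{t-L}$-measurable, and $L\geqslant1$ is the lead time.

Even for independent demands, the dynamic program for \eqref{eq:model} has a state
whose dimension grows with $L$, so simple policies with performance guarantees
have received much attention. Zipkin \cite{Zipkin} found numerically that ordering
the same amount in every period can work well. The usual explanation is that what
is known when an order is placed says little about the system when it arrives.
Dependent demand raises two difficulties. First, old information now has
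forecasting value, and this value may decay slowly or not at all. Second, there
need not be a Markov state, and the random-walk identities behind the known
estimates are no longer available.

The closest results are the following. For i.i.d.\ demand, Goldberg et al.\
\cite{GKLSS} proved that the best constant order is asymptotically optimal as
$L\to\infty$, and Xin and Goldberg \cite{XG16} proved that its optimality gap is
exponentially small. Xin and Goldberg \cite{XG18} extended asymptotic optimality
to dual sourcing, and Bu, Gong and Yao \cite{BGY} extended it to random supply.
Projected inventory level policies are studied in the same regime in
\cite{JA,MAD}. Bai et al.\ \cite{BCLS} treated Markov decision processes with a
delayed control, assuming either bounded costs and fast mixing, or linear dynamics
and convexity together with further conditions. In the conclusion of \cite{XG16},
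Xin and Goldberg asked whether some simple policy remains asymptotically optimal
with non-i.i.d.\ demand, fixed ordering costs, integrality constraints, several
suppliers or products, and network structure. We know of no answer for general
stationary demand, and of no exact rate for dependent demand.

We prove that the optimal cost of a convex system converges to the optimal cost
with $\F_{-\infty}$-measurable orders. No Markov or mixing assumption is needed.
For \eqref{eq:model} we also allow nonconvex ordering costs. To obtain rates, we
use as adjoint variable the time for which a marginal unit stays in stock. It is
defined path by path, and it enters the estimates only through a conditional
expectation. This gives a necessary and sufficient condition for constant orders
to be asymptotically optimal. Combined with a second-order analysis, it also gives
the exact asymptotics of the gap under power-law memory. The gap is then
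polynomial in $L$, in contrast with \cite{XG16}, and one linear forecast term
removes its leading part.

Section~\ref{sec:pre} sets up the stationary problem and its first-order
condition. The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. Section~\ref{sec:concl} contains closing comments.

\section{Preliminaries}\label{sec:pre}
\noindent{\bf Conventions.} We write $\E_t$ for the conditional expectation given
$\F_t$, including $t=-\infty$, and $\nm{\cdot}_s$ for the norm of $L^s(\Omega)$.
Sums $\sum_{k<n}$ start at $k=0$. The vector of ones is $\one$. Negative demands
are permitted except in Theorem~\ref{thm:fixed}.

\medskip\noindent{\bf Definitions of $\Lambda$ and $J$.} For a random variable
$q\geqslant0$, define as in Loynes \cite{Loynes}
\[
  \Lambda(q):=\sup_{n\geqslant0}\sum_{k<n}(q_{-k}-D_{-k}).
\]
Then $\Lambda(q)=(\Lambda(q)_{-1}+q-D)^+$. If $\Lambda(q)$ is integrable, it
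follows that $\E q\leqslant\mu$, and we put
\[
  J(q):=h\,\E\Lambda(q)+p(\mu-\E q).
\]
Otherwise we put $J(q):=\infty$. Every solution of the recursion in
\eqref{eq:state} satisfies
\begin{equation}\label{eq:balance}
  \sum_{t=1}^Te(t)=\sum_{t=1}^T(D_t-q(t))+I(T)-I(0).
\end{equation}
For $q(t)=q_t$ we have $\E I(t)\uparrow\E\Lambda(q)$, so this policy has cost
$J(q)$ in \eqref{eq:model}.

\medskip\noindent{\bf Definition of a convex system.} Let
$\ell:\Omega\times\R^{n_1}\times\R^{n_1}\times\R^{n_2}\to[0,\infty]$ be
$\F_0\otimes\text{Borel}$ measurable, and let $\ell(\omega,\cdot)$ be convex and
lower semicontinuous. Infinite values encode constraints. Assume that, for a
constant $C_0$ and an integrable $\zeta$,
\begin{equation}\label{eq:coercive}
  |x|\leqslant C_0\,\ell(\omega,x',x,q)+\zeta(\omega),\qquad
  |q|\leqslant C_0\big(\ell(\omega,x',x,q)+|x'|\big)+\zeta(\omega).
\end{equation}
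A policy with lead time $L\in\{1,2,\dots,\infty\}$ consists of
$\F_t$-measurable vectors $x(t)$, $t\geqslant0$, with $x(0)$ integrable, and
$\F_{t-L}$-measurable vectors $q(t)$, $t\geqslant1$. The vector $x(t)$ collects the
states and the immediate decisions. The expected cost of period $t$ is
\[
  c_t:=\E\,\ell\big(\theta^t\omega,x(t-1),x(t),q(t)\big).
\]
The best cost of a stationary policy is
\begin{equation}\label{eq:V}
  V(L):=\inf\big\{\E\,\ell(\omega,x_{-1},x,q)\ \big|\
  x\text{ is $\F_0$-measurable, } q\text{ is $\F_{-L}$-measurable}\big\}.
\end{equation}

For lost sales, take $x=(I,e)$, and let $\ell=hI+pe$ on the set
$\{I,e,q\geqslant0,\ I=I'+q+e-D\}$ and $\ell=\infty$ elsewhere. Every solution of
\eqref{eq:state} is a policy for this system. A stationary policy of finite cost
has $I\geqslant\Lambda(q)$ and $\E e=\mu-\E q$, and $I=\Lambda(q)$ is feasible.
Hence
\begin{equation}\label{eq:VJ}
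  V(L)=\inf\{J(q)\mid q\geqslant0\text{ is $\F_{-L}$-measurable}\}.
\end{equation}

\begin{remark}\label{rem:dual}
Dual sourcing with backlogging is also a convex system. Let $x=(y,e)$, where $y$ is
the expedited inventory position and $e$ is the express order, whose lead time
$L_0$ is fixed. On $\{e,q\geqslant0,\ y=y'+q+e-D\}$ take
\[
  \ell=pe+\E_0\big[h(y-S)^++b(y-S)^-\big],\qquad S:=D_1+\dots+D_{L_0+1},
\]
with $b>0$ and a regular conditional law of $S$. Here $L$ is the difference of the
two lead times. Networks with linear balance equations, convex costs and convex
constraints are covered whenever \eqref{eq:coercive} holds.
\end{remark}

\noindent{\bf First-order optimality condition.} On constants $r\geqslant0$, the
function $J$ is convex, lower semicontinuous and infinite for $r>\mu$. Let $r^*$ be
a minimizer, and suppose that
\begin{equation}\label{eq:interior}
  r^*>0\quad\text{and}\quad J(r)<\infty\text{ for some }r>r^*.
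\end{equation}
Then $r^*<\mu$. By the ergodic theorem, the supremum in $\Lambda(r^*)$ has a
smallest maximizer $N^-$ and a largest maximizer $N^+$. These are the one-sided
derivatives of $r\mapsto\Lambda(r)$ at $r^*$. Monotone convergence of the difference
quotients gives $h\E N^-\leqslant p\leqslant h\E N^+<\infty$. Define
\[
  \tau^\pm:=\sum_{k\geqslant0}1_{\{N^\pm_k>k\}},\qquad
  \tau:=\lambda\tau^++(1-\lambda)\tau^-.
\]
Since $\E\tau^\pm=\E N^\pm$, we can choose $\lambda\in[0,1]$ so that
\begin{equation}\label{eq:foc}
  h\,\E\tau=p.
\end{equation}
Evaluating the supremum in $\Lambda(q)$ at $N^\pm$ gives
$\Lambda(q)\geqslant\Lambda(r^*)+\sum_{k<N^\pm}(q_{-k}-r^*)$. Take expectations and
shift the $k$th term by $\theta^k$. For every $\F_{-L}$-measurable $q\geqslant0$
with $J(q)<\infty$, we obtain
\begin{equation}\label{eq:vi}
  J(q)\geqslant J(r^*)+\E\big[q\,(h\E_{-L}\tau-p)\big].
\end{equation}

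\begin{remark}
Evaluating the maximum at the maximizer for a constant order is a device of
\cite{GKLSS}. Optimality conditions that involve the conditional expectation of a
non-adapted multiplier are classical \cite{RW}. Zhou and Li \cite{ZL} used a
pathwise adjoint in this way to prove error estimates for a parabolic control
problem under a general filtration.
\end{remark}

\section{The problem with a long lead time}\label{sec:main}
We begin with the limit of the optimal cost.

\begin{theorem}\label{thm:limit}
For every convex system the following statements hold.
\begin{enumerate}
\item[(i)] For $1\leqslant L\leqslant\infty$, each policy with lead time $L$
satisfies $\liminf_TT^{-1}\sum_{t=1}^Tc_t\geqslant V(L)$. The infimum in
\eqref{eq:V} is attained when it is finite.
\item[(ii)] $V(L)\uparrow V(\infty)$ as $L\to\infty$.
\end{enumerate}
In particular, if $\F_{-\infty}$ is trivial and $\sup_{L<\infty}V(L)<\infty$, then
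a single stationary policy with a constant order vector has cost $\lim_LV(L)$.
\end{theorem}

\begin{remark}
The remote past is trivial when the filtration is generated by an i.i.d.\
sequence, however long the memory of $D$ is. It is also trivial when the
filtration is generated by a strongly mixing process. If $\F_{-\infty}$ is
generated by the phase of a season, the limiting orders are periodic. Some
condition is needed for constant orders: a demand that alternates between $1$ and
$2$ has $V(\infty)=0<J(r^*)$.
\end{remark}

\begin{remark}
The lower bound in (i) holds from every integrable initial state, whereas a
stationary policy starts from its own. This makes no difference for
\eqref{eq:model}, whose optimal value is $V(L)$ by (i) and \eqref{eq:VJ}. It also
makes no difference in Remark~\ref{rem:dual} when $\E q<\mu$. Indeed, if one
expedites up to the level $y_t$, then the excess over $y_t$ obeys
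$\delta(t)=(\delta(t-1)-e_t)^+$, and it tends to zero in $L^1$ because $\E e>0$.
\end{remark}

Next, add a cost $\psi(q(t))$ to each period in \eqref{eq:model}, where
$\psi:[0,\infty)\to[0,\infty]$ is lower semicontinuous and $\psi(0)=0$. This covers
fixed costs, integer orders and batch sizes. Let $V_\psi(L)$ be the optimal value.

\begin{theorem}\label{thm:fixed}
Assume that $D\geqslant0$ and that $\F_{-\infty}$ is trivial. Then there is a
deterministic sequence of orders whose long-run average cost equals
$\lim_{L\to\infty}V_\psi(L)$.
\end{theorem}

We now return to \eqref{eq:model} and consider the optimality gap
$\Gamma(L):=J(r^*)-V(L)$. Let $\alpha(n)$ be the supremum of
$|\PP(A\cap B)-\PP(A)\PP(B)|$ over $A\in\F_0$ and
$B\in\sigma(D_t:t\geqslant n)$.

\begin{theorem}\label{thm:adjoint}
Assume \eqref{eq:interior} and $\E D^2<\infty$. There are constants $C,C'$ such
that, for all $1\leqslant K\leqslant L$,
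\begin{equation}\label{eq:upper}
  \Gamma(L)\leqslant C\nm{(p-h\E_{-L}\tau)^+}_4\leqslant
  C'\big(\E[N^+;N^+>K]+K\alpha(L-K+1)\big)^{1/4}.
\end{equation}
If $N^-=N^+$ a.s., then $\Gamma(L)\to0$ if and only if $\E_{-\infty}\tau$ is
constant.
\end{theorem}

\begin{remark}
Suppose also that $D\geqslant0$ is modulated by a finite, irreducible, aperiodic
Markov chain, and that the chain and the demands generate the filtration. Then
$\alpha(n)$ decays geometrically. So does
$\PP(N^+=n)\leqslant\PP(\sum_{k<n}D_{-k}\leqslant nr^*)$, by the Chernoff bound for
such chains. Taking $K=\lceil L/2\rceil$ shows that $\Gamma(L)$ is exponentially
small.
\end{remark}

Finally, we determine the gap under power-law memory. Let the filtration be
generated by i.i.d.\ standard normal variables $\xi_t=\xi\circ\theta^t$, and let
\[
  D=f(X),\qquad X=\sum_{j\geqslant0}a_j\xi_{-j}.
\]
We make the following assumptions.
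\begin{enumerate}
\item[(H1)] $a_0\neq0$ and $a_j=aj^{d-1}(1+O(j^{-\eta}))$, where $a\neq0$, $d<1/2$
and $0<\eta\leqslant1/2$. For some $c_0>0$ and all $n$, the eigenvalues of the
covariance matrix of $(X_{-k})_{k<n}$ are at least $c_0$.
\item[(H2)] $f\in C^4(\R)$, $f'>0$, and $f'$ is bounded on $(-\infty,0]$. The
functions $f,f',\dots,f^{(4)}$ and $1/f'$ are $O(e^{C|x|})$ for some $C$.
\item[(H3)] $f>0$ or $r^*>0$.
\end{enumerate}
Define the forecast $m$, its variance $\sigma_L^2$, and a function $M$ by
\[
  m:=\E_{-L}X,\qquad \sigma_L^2:=\sum_{j\geqslant L}a_j^2,\qquad
  M(r,s):=\E\sup_{n\geqslant0}\sum_{k<n}\big(r-f(X_{-k}+s)\big).
\]

\begin{theorem}\label{thm:exact}
Assume (H1)--(H3). Then $M$ is $C^3$ near $(r^*,0)$, and at that point $M_{rr}>0$
and $M_{rs}<0$. Put
\[
  \beta:=-\frac{M_{rs}}{M_{rr}},\qquad \kappa:=\frac{hM_{rs}^2}{2M_{rr}}.
\]
Then, as $L\to\infty$,
\begin{equation}\label{eq:exact}
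  \Gamma(L)\sim\kappa\sigma_L^2\sim\frac{\kappa a^2}{1-2d}\,L^{2d-1}.
\end{equation}
For each sufficiently small fixed $\epsilon>0$, the order
$\tilde q:=r^*+\max\{-\epsilon,\min\{\beta m,\epsilon\}\}$ satisfies
\begin{equation}\label{eq:corrected}
  J(\tilde q)-V(L)\leqslant C(\log L)^C\,\sigma_L^2\,(\sigma_L^2+L^{-2\eta})
\end{equation}
for large $L$, with $C$ independent of $L$. Moreover, any minimizers $q^L$ in
\eqref{eq:VJ} satisfy $(q^L-r^*-\beta m)/\sigma_L\to0$ in probability.
\end{theorem}

\begin{remark}
Fractionally integrated noise \cite{Hosking} with $0<d<1/2$ satisfies (H1), since
its spectral density is bounded below. Its Hurst index is $H=d+1/2$, so the gap has
exact order $L^{2H-2}$. Condition (H2) covers lognormal demand, $f(x)=e^x$, and
Gaussian demand, $f(x)=\mu+x$. In the Gaussian case $M(r,s)=M(r-s,0)$, so
$\beta=1$ and
\[
  \Gamma(L)\sim\tfrac12J''(r^*)\operatorname{Var}(\E_{-L}D).
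\]
\end{remark}

\section{Proofs}\label{sec:proofs}
In this section $c$ and $C$ denote positive constants that may change from line to
line. They do not depend on $L$, $K$ or $n$.

\subsection{Preliminary estimates}
Koml\'os' theorem \cite{Komlos} states that a bounded sequence in
$L^1(\Omega;\R^n)$ has a subsequence whose Ces\`aro means converge a.s.\ to an
integrable limit. Compactness arguments of this kind are familiar from stationary
models of economic dynamics; see \cite{AE}.

\begin{lemma}\label{lem:compact}
Let $L_j\to L\in\{1,2,\dots,\infty\}$. Let $y^j,x^j,q^j$ be random vectors such
that $x^j$ is $\F_0$-measurable, $q^j$ is $\F_{-L_j}$-measurable,
\[
  \nm{y^j\circ\theta-x^j}_1\to0,\quad\text{and}\quad
  \limsup_j\E\,\ell(\omega,y^j,x^j,q^j)\leqslant\bar V<\infty.
\]
Then some pair $(x,q)$ admissible in \eqref{eq:V} has cost at most $\bar V$.
\end{lemma}
\begin{proof}
After finitely many terms are discarded, \eqref{eq:coercive} shows that $x^j$ is
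bounded in $L^1$. Hence so is $y^j$, and then so is $q^j$. Along a subsequence, the
Ces\`aro means converge a.s.\ to some $(y,x,q)$. The means of
$y^j\circ\theta-x^j$ tend to zero in $L^1$, so $y=x_{-1}$. A Ces\`aro limit is not
affected by finitely many terms. Thus $q$ is $\F_{-L'}$-measurable for every finite
$L'\leqslant L$, and so it is $\F_{-L}$-measurable. The cost bound follows from
convexity, lower semicontinuity and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:moment}
Assume that $\E D^2<\infty$ and $J(r^*)<\infty$. Then $\nm{q}_{4/3}\leqslant C$ for
all $q\geqslant0$ with $J(q)\leqslant J(r^*)$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:lifo}
  \Lambda(q)\geqslant\sum_{k\geqslant0}
  \Big(q_{-k}-\sum_{i\leqslant k}D_{-i}^+\Big)^+.
\end{equation}
Consider a nonzero finite partial sum on the right, and let $n$ be the last index
of a positive term. This partial sum is at most
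$\sum_{k\leqslant n}(q_{-k}-D^+_{-k})\leqslant\Lambda(q)$, which proves the claim.

Let $D^*:=\max\{1,\sup_{j\geqslant1}j^{-1}\sum_{i<j}D_i^+\}$. It belongs to $L^2$,
since the ergodic maximal operator is bounded on $L^2$ \cite{Krengel}. Shifting the
$k$th term of \eqref{eq:lifo} by $\theta^k$ gives
\[
  \E\Lambda(q)\geqslant\E\sum_{j\geqslant1}(q-jD^*)^+
  \geqslant\E\Big[\frac{q^2}{2D^*}-\frac q2\Big].
\]
Since $\E q\leqslant\mu$ and $h\E\Lambda(q)\leqslant J(r^*)$, we get
$\E[q^2/D^*]\leqslant C$. H\"older's inequality now gives
$\E q^{4/3}\leqslant\E[q^2/D^*]^{2/3}\,\E[(D^*)^2]^{1/3}\leqslant C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Attainment follows by applying Lemma~\ref{lem:compact} to a minimizing sequence,
with $y^j=x^j_{-1}$. For (ii), note that $V(L)$ is nondecreasing and at most
$V(\infty)$. If $\lim_LV(L)$ is finite, apply the lemma to minimizers with $L_j=j$.
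This gives $V(\infty)\leqslant\lim_LV(L)$.

It remains to consider a policy with
$\bar V:=\liminf_TT^{-1}\sum_{t=1}^Tc_t<\infty$. Take a sequence $S_j$ that realizes
this lower limit. Let $T_j$ minimize $c_t$ over the integers in
$[S_j-\sqrt{S_j},S_j]$. Then $c_{T_j}=O(\sqrt{T_j})$ and
$\limsup_jT_j^{-1}\sum_{t=1}^{T_j}c_t\leqslant\bar V$. Define
\[
  (y^j,x^j,q^j):=\frac1{T_j}\sum_{t=1}^{T_j}
  \big(x(t-1),x(t),q(t)\big)\circ\theta^{-t}.
\]
Here $x^j$ is $\F_0$-measurable and $q^j$ is $\F_{-L}$-measurable. By convexity,
$\E\,\ell(\omega,y^j,x^j,q^j)\leqslant T_j^{-1}\sum_{t=1}^{T_j}c_t$. Also,
\[
  y^j\circ\theta-x^j=\big(x(0)-x(T_j)\circ\theta^{-T_j}\big)/T_j,
\]
which tends to zero in $L^1$ by \eqref{eq:coercive}. Lemma~\ref{lem:compact} gives
$V(L)\leqslant\bar V$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}
The values $V_\psi(L)$ increase to a limit $\bar V\leqslant p\mu$. Let $W_T(u,z)$
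be the total holding and lost-sales cost over $T$ periods, with empty initial stock,
orders $u_1,\dots,u_T$ and demands $z_1,\dots,z_T$. This function is Lipschitz.
With $\mathbf D:=(D_1,\dots,D_T)$, put
\[
  w_T(u):=\sum_{t=1}^T\psi(u_t)+\E W_T(u,\mathbf D).
\]
The function $w_T$ is nonnegative and lower semicontinuous.

{\it Step 1.} Using a regular conditional law of $\mathbf D$, define
\[
  \delta_{T,L}:=\E\sup_u\big|\E_{T-L}W_T(u,\mathbf D)-\E W_T(u,\mathbf D)\big|.
\]
We show that $\delta_{T,L}\to0$ as $L\to\infty$. The functions
$W_T(u,\cdot)-W_T(u,0)$ are equi-Lipschitz and vanish at zero. Given $\epsilon$ and
$R$, the Arzel\`a--Ascoli theorem provides finitely many of them that approximate
all the others within $\epsilon+C_T|z|1_{\{|z|>R\}}$. For each of these finitely
many functions, the conditional mean converges in $L^1$ to the mean. This follows
from reverse martingale convergence, since $\F_{-\infty}$ is trivial. Thus
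\[
  \limsup_L\delta_{T,L}\leqslant2\epsilon+2C_T\E[|\mathbf D|;|\mathbf D|>R],
\]
and the right-hand side can be made arbitrarily small.

{\it Step 2.} For each $L$, choose a policy of cost at most $\bar V+1/L$. Let $c_t$
be its expected cost in period $t$, and put $c_0:=0$. By \eqref{eq:balance},
starting with stock $I$ rather than zero saves at most $pI$ in lost-sales cost. It
saves no holding cost. The orders $q(s+1),\dots,q(s+T)$ are
$\F_{s+T-L}$-measurable. Therefore
\begin{equation}\label{eq:block}
  \E w_T\big(q(s+1),\dots,q(s+T)\big)\leqslant
  \sum_{t=s+1}^{s+T}c_t+\frac ph\,c_s+\delta_{T,L}.
\end{equation}
Choose $S\geqslant L$ with $\sum_{t\leqslant S+L}c_t\leqslant(\bar V+2/L)S$. Set
$q(t):=0$ for $t\leqslant0$, and let $\nu_L$ be the average over $0\leqslant s<S$
of the laws of $(q(s+t))_{t\in\mathbb Z}$. Since $\E q(t)\leqslant\mu+c_t/h$, these
measures are tight on $[0,\infty)^{\mathbb Z}$. A weak limit point $\nu$ is
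invariant under the shift $\vartheta$, and $\int u_0\,d\nu<\infty$. Averaging
\eqref{eq:block} over $s$ and passing to the limit gives
\begin{equation}\label{eq:nu}
  \int w_T\,d\nu\leqslant(T+p/h)\bar V\qquad\text{for all }T.
\end{equation}

{\it Step 3.} Let
$g_t(u):=\E\max_{0\leqslant n\leqslant t}\sum_{k<n}(u_{-k}-D_{-k})$, and let $g$ be
its increasing limit. By \eqref{eq:balance},
\[
  w_T(u)=\sum_{t=1}^T\big[\psi(u_t)+hg_t(\vartheta^tu)+p(\mu-u_t)\big]
  +p\,g_T(\vartheta^Tu).
\]
Put $\Phi(u):=\psi(u_0)+hg(u)+p(\mu-u_0)$. Divide \eqref{eq:nu} by $T$ and let
$T\to\infty$. Monotone convergence gives $\int\Phi\,d\nu\leqslant\bar V$, and in
particular $g\in L^1(\nu)$. Moreover,
\[
  w_T(u)\leqslant\sum_{t=1}^T\Phi(\vartheta^tu)+p\,g(\vartheta^Tu).
\]
By Birkhoff's theorem, the right-hand side divided by $T$ converges $\nu$-a.e.\ to
a function whose mean is at most $\bar V$. So some sequence $u$ satisfies
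$\limsup_Tw_T(u)/T\leqslant\bar V$. This sequence is admissible for every $L$, so
its cost equals $\bar V$. \qed

\subsection{Proof of Theorem \ref{thm:adjoint}}
The first inequality in \eqref{eq:upper} follows from \eqref{eq:vi}, applied to a
minimizer, together with Lemma~\ref{lem:moment} and H\"older's inequality.

Define $\tau^K$ in the same way as $\tau$, but with the maximizers over
$0\leqslant n\leqslant K$. These agree with $N^\pm$ when $N^\pm\leqslant K$. Hence
$\nm{\tau-\tau^K}_1\leqslant\E[N^+;N^+>K]$. The variable $\tau^K$ takes values in
$[0,K]$ and is a function of $(D_t)_{t\geqslant1-K}$. Consequently,
\[
  \nm{\E_{-L}\tau^K-\E\tau^K}_1
  =2\sup_{A\in\F_{-L}}\operatorname{Cov}(1_A,\tau^K)\leqslant2K\alpha(L-K+1).
\]
By \eqref{eq:foc} and $\tau\geqslant0$, we also have
$\nm{(p-h\E_{-L}\tau)^+}_4^4\leqslant p^3h\nm{\E_{-L}\tau-\E\tau}_1$. These
estimates prove the second inequality.

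If $\E_{-\infty}\tau$ is constant, then $\nm{\E_{-L}\tau-\E\tau}_1\to0$, and so
$\Gamma(L)\to0$. Conversely, suppose that $N^-=N^+=:N$ and that
$\varphi:=h\E_{-\infty}\tau-p$ is not a.s.\ zero. Put
$\delta:=-\operatorname{sign}\varphi$. As $s\downarrow0$, uniqueness of the
maximizer and $r^*<\mu$ give
\[
  \frac{\Lambda(r^*+s\delta)-\Lambda(r^*)}s\to\sum_{k<N}\delta_{-k}
  \quad\text{a.s.}
\]
For $s\leqslant s_0$, this quotient lies between $-N$ and
$(\Lambda(r^*+s_0)-\Lambda(r^*))/s_0$, which is integrable for small $s_0$. Thus
\[
  J(r^*+s\delta)=J(r^*)-s\,\E|\varphi|+o(s).
\]
For small $s$, the order $r^*+s\delta$ is nonnegative and is admissible for every
$L$. Hence $\inf_L\Gamma(L)>0$. \qed

\subsection{Regularity of $M$}
From now on we assume (H1)--(H3) and put $\gamma:=\min\{1/2-d,\,1/2\}$. Given
$\F_{-1}$, the variable $X$ is normal with variance $a_0^2$. Hence $D$ has a
positive continuous conditional density on the open interval $f(\R)$. In
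particular, the maximizers that occur below are a.s.\ unique.

\begin{lemma}\label{lem:tail}
Let $\bar r<\E f(X-\bar s)$, and put
$T_n:=\sum_{k<n}(\bar r-f(X_{-k}-\bar s))$. Then
$\nm{T_n^+}_2\leqslant Ce^{-cn^\gamma}$, and
$\PP(T_n\leqslant0\text{ for all }n)>0$.
\end{lemma}
\begin{proof}
We have
$|\operatorname{Cov}(X,X_k)|\leqslant\nm{X}_2\,\sigma_k\leqslant C(1+k)^{-\gamma}$.
So the covariance matrix of $(X_{-k})_{k<n}$ has norm at most $Cn^{1-\gamma}$.
Choose $R$ such that $\hat f(x):=f(\min\{x-\bar s,R\})$ satisfies
$\E\hat f(X)>\bar r$. By (H2), $\hat f$ is Lipschitz. Thus
$\sum_{k<n}\hat f(X_{-k})$ is a function of a standard normal vector with Lipschitz
constant $b\leqslant Cn^{1-\gamma/2}$. Such a function falls $t$ below its mean with
probability at most $e^{-t^2/(2b^2)}$ \cite[Theorem 5.6]{BLM}. Therefore
$\PP(T_n>0)\leqslant e^{-cn^\gamma}$. The first claim follows because
$\nm{T_n}_4\leqslant Cn$.

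By the ergodic theorem $T_n\to-\infty$, so $Z:=\sup_{n\geqslant0}T_n$ is finite. It
satisfies $Z=(Z_{-1}+T_1)^+$. If $Z>0$ a.s., then $T_n=Z-Z_{-n}$ would be a tight
sequence, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rstar}
Condition \eqref{eq:interior} holds, and $r^*\in(0,\mu)\cap f(\R)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:tail} shows that $J$ is finite on $[0,\mu)$. If $f>0$, the right
derivative of $J$ at zero is $-p$. So $r^*>0$ in both cases of (H3).

Suppose that $r^*=\mu$. Then $\Lambda:=\Lambda(\mu)$ is integrable. The inequality
$\Lambda\geqslant\Lambda_{-1}+\mu-D$ is an equality a.s., because both sides have
the same mean. For a fixed small $\delta>0$, we have $\PP(D>\mu+2\delta\mid\F_{-1})>0$
a.s. Apply this on the event $\{\Lambda_{-1}<\operatorname{ess\,inf}\Lambda+\delta\}$.
It follows that $\Lambda<\operatorname{ess\,inf}\Lambda$ with positive probability,
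a contradiction.

Thus $r^*<\mu<\sup f$, and \eqref{eq:interior} holds. Finally,
$r^*\leqslant\inf f$ would give $N^+=0$, contrary to \eqref{eq:foc}.
\end{proof}

Fix $\epsilon>0$ so small that
\[
  [r^*-2\epsilon,r^*+2\epsilon]\subset(0,\mu)\cap f(\R)
  \quad\text{and}\quad \E f(X-2\epsilon)>r^*+\epsilon.
\]
In what follows, $T_n$ is taken with $\bar r=r^*+\epsilon$ and $\bar s=2\epsilon$.
Define
\[
  F_n(w):=\max_{0\leqslant j\leqslant n}\sum_{k<j}w_k,\qquad
  M^n(r,s):=\E F_n\big((r-f(X_{-k}+s))_{k<n}\big).
\]

\begin{lemma}\label{lem:M}
The function $M$ is $C^3$ on $\{|r-r^*|<\epsilon,\ |s|<\epsilon\}$. On this set,
the derivatives of $M-M^n$ of order at most three are $O(e^{-cn^\gamma})$. At
$(r^*,0)$ we have $M_r=p/h$, $M_{rr}>0$ and $M_{rs}<0$.
\end{lemma}
\begin{proof}
The function $F_n-F_{n-1}$ is Lipschitz and lies between $0$ and
$(\sum_{k<n}w_k)^+$. By Lemma~\ref{lem:smooth} in the appendix, the derivatives of
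$M^n-M^{n-1}$ of order at most three are bounded by $Cn^3\nm{T_n^+}_2$. Summing
over $n$ and using Lemma~\ref{lem:tail} proves the first two claims. The identity
$M_r=p/h$ is the condition $J'(r^*)=0$.

Let $N(r,s)$ be the maximizer in the definition of $M(r,s)$, so that
$M_r(r,s)=\E N(r,s)$. Raising every increment cannot move the maximizer to the left.
Hence $N$ is nondecreasing in $r$ and nonincreasing in $s$. The event
$A:=\{\Lambda(r^*)_{-1}=0\}$ lies in $\F_{-1}$, and it has positive probability by
Lemma~\ref{lem:tail}. On $A$ we have $N(r^*,s)=1_{\{f(X+s)<r^*\}}$ a.s.\ for each
$s\geqslant0$. Also, $N(r^*+t,0)\geqslant1$ when $D<r^*+t$. For small $t>0$ it
follows that
\begin{align*}
  M_r(r^*+t,0)-M_r(r^*,0)&\geqslant\PP\big(A\cap\{r^*<D<r^*+t\}\big)\geqslant ct,\\
  M_r(r^*,0)-M_r(r^*,t)&\geqslant\PP\big(A\cap\{f(X)<r^*<f(X+t)\}\big)\geqslant ct.
\end{align*}
The last inequality in each line uses the positive conditional density and Fatou's
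lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
The statements about $M$ were proved in Lemma~\ref{lem:M}. Let $L$ be large, and put
\[
  \sigma:=\sigma_L,\qquad \rho:=L^{-\eta},\qquad K:=\lceil(\log L)^{2/\gamma}\rceil.
\]
By (H1), $\sigma^2\sim a^2L^{2d-1}/(1-2d)$. We write $Z=O_*(b)$ if, for each finite
$s\geqslant1$, there is a constant $C_s$ with $\nm{Z}_s\leqslant C_sK^{C_s}b$. We
call a quantity \emph{negligible} if it is $O(L^{-A})$ for every $A$. For example,
$e^{-cK^\gamma}$ is negligible. The indices $k$ and $l$ run over $0,\dots,K-1$, and
subscripts on the vectors $u,v,w,z,Y$ denote components.

{\it Step 1: reduction to a window.} Define
\[
  v_k:=\E_{-L}X_{-k},\qquad Y_k:=X_{-k}-v_k,\qquad w_k:=\tilde q_{-k}-r^*.
\]
The vectors $v$ and $w$ are centered and $\F_{-L}$-measurable, and $Y$ is
independent of $\F_{-L}$. We have
\[
  v_k-m=\sum_{j\geqslant L}(a_{j-k}-a_j)\xi_{-j},\qquad
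  v_k-m_{-k}=\sum_{L-k\leqslant j<L}a_j\xi_{-k-j}.
\]
By (H1), these normal variables have variances at most
$C\sigma^2(K/L+\rho)^2$ and $C\sigma^2K/L$. The clipping in $\tilde q$ has a
negligible effect on every moment. Therefore
\begin{equation}\label{eq:slow}
  v_k=m+O_*(\rho\sigma),\qquad m_{\pm k}=m+O_*(\rho\sigma),\qquad
  w_k=\beta m+O_*(\rho\sigma).
\end{equation}
In particular, $|v|+|w|=O_*(\sigma)$. We also have $e^{C|v|_\infty}=O_*(1)$.

For deterministic $u,z\in\R^K$, define
\[
  \Psi(u,z):=\E F_K\big(u-f(Y+z)\big),
\]
where $f$ acts on each component. This function is convex in $u$. The matrix
$\operatorname{Cov}(v)$ has trace at most $CK\sigma^2$, so the eigenvalues of
$\operatorname{Cov}(Y)$ are at least $c_0/2$. By Lemma~\ref{lem:smooth}, the partial
derivatives of $\Psi$ of order at most three are bounded by $CKe^{C|z|_\infty}$ when
$|u|_\infty\leqslant\mu$. This bound controls all the Taylor remainders below.

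Put $u^*:=r^*\one$. Derivatives of $\Psi$ written without an argument are taken at
$(u^*,0)$. We have $M^K(r,s)=\E\Psi(r\one,s\one+v)$. Differentiate this identity
and expand in $v$. Using $\E v=0$ and Lemma~\ref{lem:M}, we get
\begin{equation}\label{eq:coeff}
\begin{gathered}
  \sum_k\Psi_{u_k}=\frac ph+O_*(\sigma^2),\\
  \sum_{k,l}\Psi_{u_ku_l}=M_{rr}+O_*(\sigma),\qquad
  \sum_{k,l}\Psi_{u_kz_l}=M_{rs}+O_*(\sigma).
\end{gathered}
\end{equation}
For any integrable $\F_{-L}$-measurable $q\geqslant0$, conditioning on $\F_{-L}$
gives
\begin{equation}\label{eq:window}
  \E\Lambda(q)\geqslant\E\Psi\big((q_{-k})_k,v\big).
\end{equation}
If $q\leqslant r^*+\epsilon$, the two sides differ by at most
$\sum_{n>K}\E T_n^+$, which is negligible.

{\it Step 2: the cost of $\tilde q$.} Taylor's formula gives
\[
  \Psi(u^*+w,v)-\Psi(u^*,v)=\sum_k\Psi_{u_k}w_k
  +\sum_{k,l}\Big(\frac12\Psi_{u_ku_l}w_kw_l+\Psi_{u_kz_l}w_kv_l\Big)+O_*(\sigma^3).
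\]
The first sum has mean zero, and $\E\tilde q=r^*$. From
\eqref{eq:slow}--\eqref{eq:window} we obtain
\begin{equation}\label{eq:gain}
\begin{aligned}
  J(\tilde q)-J(r^*)
  &=h\sigma^2\big(\tfrac12\beta^2M_{rr}+\beta M_{rs}\big)+O_*(\sigma^3+\rho\sigma^2)\\
  &=-\kappa\sigma^2+O_*(\sigma^3+\rho\sigma^2).
\end{aligned}
\end{equation}

{\it Step 3: the adjoint along $\tilde q$.} Let $\tilde N$ be the maximizer in
$F_K((\tilde q_{-k}-D_{-k})_k)$. Define
\[
  g^{(k)}:=\Psi_{u_k}(u^*+w,v)=\PP(\tilde N>k\mid\F_{-L}),\qquad
  \varphi:=h\sum_kg^{(k)}\circ\theta^k-p.
\]
Then $|\varphi|\leqslant hK+p$. By Taylor's formula and \eqref{eq:slow},
\[
  g^{(k)}=\Psi_{u_k}+m\sum_l\big(\beta\Psi_{u_ku_l}+\Psi_{u_kz_l}\big)
  +O_*(\sigma^2+\rho\sigma).
\]
Shift by $\theta^k$, replace $m_k$ by $m$ using \eqref{eq:slow}, and sum over $k$.
In view of \eqref{eq:coeff} and $\beta M_{rr}+M_{rs}=0$, we find that
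\begin{equation}\label{eq:residual}
  \varphi=O_*(\sigma^2+\rho\sigma).
\end{equation}

Now let $q$ be a minimizer in \eqref{eq:VJ}, and put $\Delta:=q-\tilde q$. By
Lemma~\ref{lem:moment}, $\nm{\Delta}_{4/3}\leqslant C$. By convexity,
\[
  \mathcal R:=\Psi\big((q_{-k})_k,v\big)-\Psi(u^*+w,v)-\sum_kg^{(k)}\Delta_{-k}
  \geqslant0.
\]
Apply \eqref{eq:window} to $q$ and to $\tilde q$, and shift the $k$th term of the
sum by $\theta^k$. This gives
\begin{equation}\label{eq:second}
  J(q)\geqslant J(\tilde q)+\E[\Delta\varphi]+h\,\E\mathcal R-\delta_L,
\end{equation}
where $\delta_L$ is negligible.

{\it Step 4: a lower bound for $\mathcal R$.} Let
$G:=\{|v|_\infty\leqslant\epsilon\}\in\F_{-L}$. Its complement has negligible
probability. We claim that there is $c_1>0$, independent of $L$, such that
\begin{equation}\label{eq:growth}
  h\mathcal R\geqslant2c_1\min\{\Delta^2,|\Delta|\}\qquad\text{on }G.
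\end{equation}
Let $A$ be the event on which
\[
  |Y_0-a_0\xi|\leqslant R\quad\text{and}\quad
  \sum_{k=1}^j\big(r^*+\epsilon-f(Y_k-\epsilon)\big)\leqslant0
  \quad\text{for }1\leqslant j<K.
\]
It lies in $\F_{-1}$ and is independent of $\F_{-L}$. On $G$ we have
$Y_k-\epsilon\geqslant X_{-k}-2\epsilon$. So the conditions on the sums hold on
$G\cap\{T_n\circ\theta^{-1}\leqslant0\text{ for all }n\}$. The variance of
$Y_0-a_0\xi$ is at most $\E X^2$. By Lemma~\ref{lem:tail}, we can thus fix $R$ such
that $\PP(A)\geqslant c$ for all large $L$.

The variable $\mathcal R$ is the conditional expectation, given $\F_{-L}$, of the
nonnegative quantity
\begin{equation}\label{eq:bregman}
  F_K\big((q_{-k}-D_{-k})_k\big)-F_K\big((\tilde q_{-k}-D_{-k})_k\big)
  -\sum_{k<\tilde N}\Delta_{-k}.
\end{equation}
Put $Z:=\tilde q-D$. On $A\cap G$, all the sums
$\sum_{k=1}^j(\tilde q_{-k}-D_{-k})$ with $j<K$ are nonpositive. There the second
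maximum in \eqref{eq:bregman} equals $Z^+$, and $\tilde N=1_{\{Z>0\}}$ a.s. Hence,
on $A\cap G$, the quantity \eqref{eq:bregman} is a.s.\ at least
\[
  (Z+\Delta)^+-Z^+-\Delta1_{\{Z>0\}}=(|\Delta|-|Z|)^+1_{\{Z\Delta<0\}}.
\]
On $A\cap G$ we also have $|X-a_0\xi|\leqslant R+\epsilon$. By the choice of
$\epsilon$, the conditional density of $Z$ given $\F_{-1}$ is then at least $c$ on
$[-\epsilon,\epsilon]$. Consequently, on $G$,
\[
  \mathcal R\geqslant c\,\PP(A)\int_0^\epsilon(|\Delta|-t)^+\,dt
  \geqslant c\min\{\Delta^2,|\Delta|\}.
\]
This proves \eqref{eq:growth}.

{\it Step 5: conclusion.} Let $B:=G\cap\{|\varphi|\leqslant c_1\}$. The estimate
\eqref{eq:residual} holds in every $L^s$, so Markov's inequality shows that
$\PP(B^c)$ is negligible. The same is then true of
\[
  \E[|\Delta\varphi|;B^c]\leqslant(hK+p)\nm{\Delta}_{4/3}\,\PP(B^c)^{1/4}.
\]
On $B$ we have
$\Delta\varphi+c_1\min\{\Delta^2,|\Delta|\}\geqslant-\varphi^2/(4c_1)$. Combining
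this with \eqref{eq:residual}--\eqref{eq:growth} yields
\[
  \big(J(\tilde q)-V(L)\big)+c_1\E\big[\min\{\Delta^2,|\Delta|\};B\big]
  \leqslant CK^C\sigma^2(\sigma^2+\rho^2).
\]
Both terms on the left are nonnegative, and the right-hand side is $o(\sigma^2)$.
The bound on the first term is \eqref{eq:corrected}, and together with
\eqref{eq:gain} it gives \eqref{eq:exact}. The bound on the second term shows that
$\Delta/\sigma\to0$ in probability. Since $\tilde q=r^*+\beta m$ with probability
tending to one, the last assertion of the theorem follows. \qed

\section{Conclusion}\label{sec:concl}
For stationary demand, the long-lead-time limit of a convex inventory system is
determined by the remote past. When the remote past is trivial, constant orders are
asymptotically optimal, and in the single-item lost-sales model with nonconvex
ordering costs a deterministic schedule is. The speed of convergence depends on the
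memory of the demand. For the Gaussian-driven models of Theorem~\ref{thm:exact},
the gap is asymptotically proportional to the variance of the $L$-step forecast,
and optimal orders are asymptotically affine in that forecast.

Our rates concern the single-item lost-sales model. We have not obtained rates for
networks or for nonconvex ordering costs, and we have not treated nonstationary
demand other than seasonal demand with a stationary phase.

\appendix
\section{A Gaussian smoothing result}
The following lemma is the standard Gaussian integration by parts, with constants
that do not depend on the dimension.

\begin{lemma}\label{lem:smooth}
Assume (H2). Let $Y$ be a centered normal vector in $\R^n$ whose covariance matrix
$\Sigma$ has eigenvalues at least $c_0/2$ and diagonal entries at most $\E X^2$. If
$\Phi:\R^n\to\R$ is Lipschitz, then
\[
  (u,z)\mapsto\E\,\Phi\big(u-f(Y+z)\big)
\]
is $C^3$. Each of its partial derivatives of order at most three is bounded in
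absolute value by
\[
  Ce^{C|z|_\infty}\,\nm{\Phi(u-f(Y+z))}_2,
\]
where $C$ depends only on $f$, $c_0$ and $\E X^2$.
\end{lemma}
\begin{proof}
Let $\pi$ be the density of $Y$. The function in question is
$\int\Phi(u-f(y))\,\varpi(y)\,dy$ with the weight $\varpi(y)=\pi(y-z)$. A
derivative in $z_k$ acts on the weight. If $\Phi$ is smooth, integration by parts
gives
\[
  \partial_{u_k}\int\Phi(u-f(y))\,\varpi(y)\,dy
  =\int\Phi(u-f(y))\,\partial_{y_k}\Big(\frac{\varpi(y)}{f'(y_k)}\Big)\,dy.
\]
The boundary terms vanish by (H2) and the Gaussian decay. The same identity applies
to the differentiated weights. Hence each partial derivative of order at most three
has the form $\E[\Phi(u-f(Y+z))\,Q]$, where $Q$ does not depend on $\Phi$.

Here $Q$ is a sum of boundedly many products of boundedly many factors. Each factor
is a component of $\Sigma^{-1}Y$, an entry of $\Sigma^{-1}$, or
$(1/f')^{(i)}(Y_k+z_k)$ with $i\leqslant3$. The entries of $\Sigma^{-1}$ and the
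variances of the components of $\Sigma^{-1}Y$ are at most $2/c_0$ in absolute value.
By (H2) and H\"older's inequality, $\nm{Q}_2\leqslant Ce^{C|z|_\infty}$. The
Cauchy--Schwarz inequality gives the stated bound.

A general Lipschitz function $\Phi$ is a uniform limit of smooth Lipschitz
functions. The above expressions for the derivatives then converge locally
uniformly in $(u,z)$, so the conclusions hold for $\Phi$ as well.
\end{proof}

\end{document}
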